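# The conjugacy problem for finitely generated subgroups of Houghton's groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that decides whether two tuples of elements of Houghton's group $H_n$ are conjugate by an element of a given finitely generated subgroup. We prove that every finitely generated group that virtually embeds in a Houghton group has solvable simultaneous conjugacy problem, and that subgroup membership is decidable in every $H_n$. In contrast, conjugacy with a subgroup constraint is undecidable in $H_4\rtimes S_4$, and coset intersection is undecidable in $H_4$.

## 1. Introduction

Let $[n]=\{1,\dots,n\}$, $\mathbb N=\{0,1,\dots\}$ and $X_n=[n]\times\mathbb N$. Groups act on the right, $a^x=x^{-1}ax$, and $[x,y]=x^{-1}y^{-1}xy$. Let $\widehat H_n$ be the group of permutations $g$ of $X_n$ for which there are $\pi_g\in S_n$ and integers $t_i(g)$ with
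$$(i,m)g=(i\pi_g,\;m+t_i(g))\qquad\text{for all large }m.$$
Houghton's group $H_n$ is the subgroup where $\pi_g=1$, and $\widehat H_n=H_n\rtimes S_n$. The map $t=(t_1,\dots,t_n)\colon H_n\to\mathbb Z^n$ is a homomorphism. Its kernel consists of the finitary (finitely supported) permutations. An element is specified by $\pi_g$, $t(g)$ and a finite table, which can be computed from a word in the standard generators.

### Previous results

Antolín, Burillo and Martino [1] solved the conjugacy and conjugator search problems in $H_n$ for $n\ge2$. The strongest extension we know is due to Cox [6], who solved the twisted conjugacy problem in $H_n$ and the conjugacy problem in every group commensurable with $H_n$.

Subgroup and submonoid membership in $H_2=\mathrm{FSym}(\mathbb Z)\rtimes\mathbb Z$ are the subject of a recent preprint of Bodart and Dong [2], and we claim no novelty for membership when $n=2$. For finite $F$, subgroup membership is decidable in $F\wr\mathbb Z$ [12] and in $F\wr\mathbb Z^r$ [9]. Cox, Kropholler and Martino [7] describe the subgroups of $H_n$ of full Hirsch length in terms of block systems and wreath products.

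### New results

For $G\le\widehat H_n$, define $p_i\ge0$ by $t_i(G\cap H_n)=p_i\mathbb Z$. Call $a\in\widehat H_n$ **compatible** with $G$ if $p_{i\pi_a}=p_i$ for all $i$. Every element of $H_n$ is compatible with every $G$. Every element normalising $G$ is also compatible, because $t_{i\pi_a}(g^a)=t_i(g)$ for $g\in H_n$.

**Theorem A.** *There is an algorithm whose input is $n$, a finite generating set of a subgroup $G\le\widehat H_n$, and elements $a_1,\dots,a_k,b_1,\dots,b_k\in\widehat H_n$ with every $a_j$ compatible with $G$. It decides whether some $x\in G$ satisfies $a_j^x=b_j$ for all $j$, and finds such an $x$ if there is one.*

**Corollary B.**

1. *Given two finite tuples in $H_n$ and a finitely generated $G\le H_n$, one can decide whether the tuples are conjugate by an element of $G$.*
2. *If a finitely generated group has a finite-index subgroup that embeds in some $H_n$, then it has solvable simultaneous conjugacy problem. In particular, every finitely generated subgroup of $H_n$ has solvable conjugacy problem.*
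3. *Membership in finitely generated subgroups of $\widehat H_n$ is decidable, uniformly in $n$ and the subgroup.*
4. *Given finitely generated $G_1,G_2\le H_2$ and $g\in H_2$, one can decide whether $g\in G_1G_2$.*

The theorem of [1] is the case $k=1$, $G=H_n$ of part 1. Part 2 extends Cox's theorem on commensurable groups to arbitrary finitely generated subgroups and to tuples. Twisted conjugacy in $H_n$ is the case $k=1$, $G=H_n$ of Theorem A (see [6, §2]).

The compatibility hypothesis cannot be removed.

**Theorem C.** *There are finitely generated subgroups $G,G'\le H_4$ and an element $a\in\widehat H_4$ of order $3$ for which both of the following problems are undecidable.*

1. *Given $b\in\widehat H_4$, is there $x\in G$ with $a^x=b$?*
2. *Given $g\in H_4$, is $g\in G'G$? Equivalently, is $G'\cap gG$ nonempty?*

To our knowledge these results are new outside the special cases credited above. We give no complexity bound, and we leave open the analogue of Theorem C for $n=3$.

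### Method

After passing to a finite-index subgroup, we find explicit groups $P\le G\le W$, where $P$ is normal in $W$ and has finite index in the finitary part of $W$ (§§3–4). We solve conjugacy in $W$ using finite automata, and obtain enough information about centralisers modulo $P$ (§5). A finite orbit computation then finishes the proof (§6).

Some ingredients are familiar from elsewhere. Section 4 uses Bochert's commutator trick and the iterated commutator argument for subdirect products (compare [3]). Section 5 treats cardinality constraints through Parikh's theorem, as in [11]. Section 7 encodes machines arithmetically, following Minsky [13] and Conway [5].

## 2. Preliminaries

We write $G_{\rm fin}$ for the finitary part of a permutation group $G$, and $\mathrm{Alt}(\Omega)$ for the finitary alternating group. We use two classical results; see [8, §3.3].

* **Jordan–Wielandt.** A primitive group on an infinite set $\Omega$ that contains a nontrivial finitary permutation contains $\mathrm{Alt}(\Omega)$.
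* **Neumann's lemma.** If all orbits of a group are infinite and $S$ is a finite set of points, then $Su\cap S=\emptyset$ for some group element $u$.

### Ray sets

A *ray set* is the disjoint union of a finite set and finitely many *rays* $\{i\}\times\mathbb N$. The *height* of $(i,m)$ is $m$, and points outside the rays have height $0$. We put $(i,m)\sigma=(i,m+1)$.

A *near isometry* of ray sets is a bijection that maps a tail of each ray onto a tail of a ray by a translation. It is an *eventual translation* if it also preserves the index of each ray. Let $H(\Omega)$ be the group of eventual translations of $\Omega$.

We regard $\mathbb Z$, products $\Omega\times[d]$, and sets differing finitely from a union of rays as ray sets in the obvious way. All these objects have finite descriptions.

### Splitting rays

Let $G\le H_n$ be finitely generated and let $q\ge1$. The subgroup
$$G_q=\{g\in G: t(g)\in q\,t(G)\}$$
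has finite index in $G$ and has the same finitary part. Generators and coset representatives are computable by Schreier's method.

Split each ray $i$ with $p_i>0$ into its residue classes modulo $qp_i$, and call the resulting ray set $X^{(q)}$. Then $G_q\le H(X^{(q)})$, and $t_i(G_q)$ is $0$ or $\mathbb Z$ for every new ray $i$. Moreover, **every element compatible with $G$ is a near isometry of $X^{(q)}$**, since the rays in each cycle of its ray permutation are split by the same modulus. This is the only use of compatibility.

### Definability

A *formula* will mean a formula of weak monadic second-order logic on $X_n$. It may quantify over points and finite sets, and may refer to $\sigma$, the rays, and comparison of heights. A tuple of finite sets is encoded by a word whose $m$-th letter records the tuple at height $m$. We need three facts, all effective.

**(L1)** A property of tuples of finite sets is definable by a formula if and only if it is recognised by a finite automaton. In particular, truth of sentences is decidable (Büchi–Elgot–Trakhtenbrot; see [4]).

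**(L2)** The cardinality vectors $(|A_1|,\dots,|A_r|)$ of the tuples satisfying a formula form a semilinear set, by (L1) and Parikh's theorem [14]. Semilinear sets are exactly the sets definable in Presburger arithmetic [10]. We may therefore impose linear equations on them and project.

**(L3)** Let $\varphi(u,v,A_1,\dots,A_r)$ be a formula. The number of pairs $(u,v)\in A_1^2$ satisfying $\varphi$, taken modulo a fixed integer $e$, is definable from $A_1,\dots,A_r$.

To see (L3), take a deterministic automaton for "$u,v\in A_1$ and $\varphi$", and let it guess the positions of $u$ and $v$. The pairs correspond bijectively to accepting runs. A finite automaton counts these runs modulo $e$ by multiplying transition matrices over $\mathbb Z/e$.

A relation $R\subseteq X_n^r$ is **uniform** if there are constants $D,m_0$ such that:

* the heights within any tuple of $R$ differ by at most $D$;
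* $v\in R\iff v\sigma\in R$ whenever all heights in $v$ are at least $m_0$.

Uniform relations have finite descriptions and are definable. Graphs of near isometries are uniform, and near isometries carry uniform relations to uniform relations.

## 3. Models

Suppose a permutation $w$ of $\Omega\times[d]$ permutes the *fibres* $\{\omega\}\times[d]$. We write $(\omega,e)w=(\omega\bar w,\,ew_\omega)$ and call the $w_\omega\in S_d$ its *sections*. We identify $\mathrm{Sym}(\Omega)$ with the permutations whose sections are all trivial. For $L\le S_d$, let $L^{(\Omega)}$ be the group of finitary $w$ with $\bar w=1$ and all sections in $L$. Write $\ell[\omega]$ for the element of this group with section $\ell$ at $\omega$ and trivial sections elsewhere.

A **piece** is a ray set $Y$ with groups $P_Y\le W_Y\le H(Y)$ of one of three kinds.

* **Trivial piece.** $Y$ is the disjoint union of a finite set $F$ and some rays. The group $W_Y=\mathrm{Sym}(F)$ fixes the rays pointwise, and $P_Y=1$.

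* **Line piece.** $Y=\mathbb Z\times[d]$, with shift $\tau\colon(z,e)\mapsto(z+1,e)$. A *lamp group* is a subgroup of $S_d^{(\mathbb Z)}$ generated by the $\langle\tau\rangle$-conjugates of finitely many elements. Here $W_Y=M_Y\langle\tau\rangle$, where $P_Y\le M_Y$ are lamp groups and $P_Y$ is normal of finite index in $M_Y$.

* **Symmetric piece.** $Y=\Omega\times[d]$ for an infinite ray set $\Omega$, and $W_Y=L^{(\Omega)}\rtimes H(\Omega)$ for some $L\le S_d$. The group $P_Y$ is the kernel of
$$\theta\colon (W_Y)_{\rm fin}\to L^{\rm ab}\times\{\pm1\},\qquad w\mapsto\Big(\prod_\omega w_\omega,\ \operatorname{sgn}\bar w\Big).$$

For a finite disjoint union of pieces, put $W=\prod W_Y$ and $P=\prod P_Y$. Then $P$ is normal in $W$, and $W_{\rm fin}/P$ is finite.

A **model** for $G\le H(X)$ is an identification of $X$, by a near isometry, with such a union, for which:

* $P\le G\le W$;
* $G$ induces all of $W_Y$ on each line piece;
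* $t_i(G)=\mathbb Z$ for every ray $i$ of a symmetric piece.

**Lemma 1.** *In a symmetric piece, $P_Y$ is generated by $\mathrm{Alt}(\Omega)$ together with one element $\ell[\omega]^{-1}\ell[\omega']$, $\omega\ne\omega'$, for each $\ell\in L$. It is also generated by conjugates of $\mathrm{Alt}(\Omega)$.*

*Proof.* Conjugating by $\mathrm{Alt}(\Omega)$ gives these elements for all pairs $\omega\neq\omega'$. Commutators of two such elements sharing just one fibre give all $[\ell,\ell'][\omega]$. Multiplying by the given elements, we can collect all sections of an element of $L^{(\Omega)}\cap P_Y$ in one fibre, where their product lies in $[L,L]$. This proves the first claim. The second follows from
$$(c^{-1})^{\ell[\omega]}\,c=\ell[\omega]^{-1}\ell[\omega c]\qquad(c\in\mathrm{Alt}(\Omega)).\tag{1}$$
∎

**Lemma 2.** *Membership in a lamp group $M$ is expressed by a computable formula in terms of the sections. In particular, it is decidable.*

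*Proof.* Shift the defining generators so that they are supported on fibres $0,\dots,w$, and let $E$ be their normal closure in $M$. This is a finite group supported on the same fibres. It is computable, because only finitely many shifted generators meet those fibres.

The groups $E^{\tau^z}$ are normal in $M$ and generate it. Hence $M$ consists of the products $\prod_z f_z^{\tau^z}$, taken in increasing order of $z$, with $f_z\in E$ almost all trivial. The section of this product at $z$ is $(f_{z-w})_w\cdots(f_z)_0$. The formula quantifies over the finite sets $\{z:f_z=f\}$, for $f\in E\setminus\{1\}$, and checks this expression at every $z$. ∎

**Lemma 3.** *Let $G\le H(X)$ be given by finitely many generators.*

1. *It is semidecidable whether given finite data describe a model for $G$.*
2. *Given a model, one can list $W_{\rm fin}/P$ and decide membership in $W$, $P$ and $G$.*

*Proof.* Consider a proposed line piece. By Lemma 2 we can check that $P_Y\le M_Y$. We can also check normality, since up to shifting only finitely many pairs of generators overlap. Finite index is semidecidable by enumerating the cosets of $P_Y\langle\tau\rangle$ in $M_Y\langle\tau\rangle$, and this also lists $M_Y/P_Y$. The groups in the other pieces are explicit. So we can list $W_{\rm fin}/P$ and decide membership in $W$ and $P$.

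We can now check $G\le W$ and the condition on $t_i(G)$. On a line piece, we search for elements of $G$ inducing the generators of $W_Y$. Once they are found, $P_Y\le G$ holds if and only if the finitely many defining generators of $P_Y$ lie in $G$. This is semidecidable.

On a symmetric piece, find for each ray $i$ of $\Omega$ an element $g_i\in G$ translating it by $1$. Find $R$ such that each $g_i$ sends $((i,m),e)$ to $((i,m+1),e)$ for all $m\ge R$. Let $\Delta\subset\Omega$ be the finite set of points of height at most $R+2$. Suppose $G$ contains the finitely many elements of $P_Y$ supported over $\Delta$. Conjugation by powers of $g_i$ then gives all 3-cycles on consecutive triples of ray $i$ of heights at least $R$. Together with $\mathrm{Alt}(\Delta)$, these generate $\mathrm{Alt}(\Omega)$, so $P_Y\le G$ by Lemma 1. Thus $P_Y\le G$ is again semidecidable, proving part 1.

To test whether $x\in G$, first test whether $t(x)\in t(G)$. If so, multiply by an element of $G$ to make $x$ finitary. The group $G_{\rm fin}$ is the normal closure in $G$ of a computable finite set, namely the relators of a finite presentation of the abelian group $t(G)$. We can therefore list the finite group $G_{\rm fin}/P$ by closing under products and under conjugation by the generators of $G$. Finally, check whether $x$ lies in one of the listed cosets. ∎

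## 4. Models exist

**Proposition 4.** *For every finitely generated $G\le H_n$ there is $q$ such that $G_q\le H(X^{(q)})$ has a model.*

*Proof.* Put $N=G_{\rm fin}$. It is the normal closure of a finite set, so it is generated by permutations moving at most $D$ points, for some $D$. Let $U$ be the union of the infinite $N$-orbits.

If $p_i=0$, then $G$ fixes a tail of ray $i$ pointwise. Otherwise a tail is covered by finitely many $G$-orbits. Thus $G$ has finitely many orbits with more than one point. Since $N$ is normal, its finite orbits have bounded size. Choose $\varepsilon\ge1$ such that $g^\varepsilon$ is supported in $U$ for all $g\in N$.

**Step 1: a partition of $U$ into finite fibres.** For $\alpha,\beta\in U$, write $\alpha\sim\beta$ if the orbit $\beta N_\alpha$ is finite, that is, if $N_\alpha\cap N_\beta$ has finite index in $N_\alpha$. This relation is reflexive, transitive and $G$-invariant.

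It is also symmetric. Let $|\beta N_\alpha|=r<\infty$, and consider the bipartite graph between copies of $\alpha N$ and $\beta N$ with edges $(\alpha g,\beta g)$, $g\in N$. Every vertex of $\alpha N$ has degree $r$. The neighbour sets of the infinitely many vertices of $\beta N$ are images of $\alpha N_\beta$ under finitary permutations. If $\alpha N_\beta$ were infinite, then $r+1$ of these vertices would have a common neighbour, which is impossible.

We claim that every class is finite. An infinite class is $N$-invariant, because $N$ is finitary. It therefore contains an infinite orbit $O$ on which all point stabilisers have finite orbits. Choose a finite set $B\subset O$ with $|B|>D$, and join two points if they lie in a common $N$-translate of $B$. This graph on $O$ is $N$-invariant and locally finite. Every generator of $N$ fixes a point of $B$, so the component containing $B$ is invariant, and the graph is connected. Take a geodesic ray $v_0,v_1,\dots$ and $g\in N$ with $v_0g=v_1$. For large $k$ we have $v_kg=v_k$, whence $k=d(v_0,v_k)=d(v_1,v_k)=k-1$. This contradiction proves the claim.

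Call the classes *fibres*. The pointwise stabiliser $N_{(\omega)}$ of a fibre $\omega$ has finite index in $N_\alpha$ for $\alpha\in\omega$. So all its orbits on $U\setminus\omega$ are infinite.

**Step 2: alternating groups.** Let $\Omega$ be an $N$-orbit of fibres, $Y$ its union, and $d$ the size of its fibres. The action on the infinite set $\Omega$ is primitive. Indeed, an infinite block is $N$-invariant, while a finite block containing $\omega$ is $N_{(\omega)}$-invariant and so equals $\{\omega\}$. By Jordan–Wielandt, $N$ induces at least $\mathrm{Alt}(\Omega)$.

For the moment, restrict all permutations to $U$. Choose $g\in N$ moving some $\omega\in\Omega$, and let $S$ be the finite union of the fibres meeting its support. Neumann's lemma, applied on $U\setminus\omega$, gives $u\in N_{(\omega)}$ with $Su\cap S=\omega$. Put $g'=g^u$. On $S$, the permutation $g'$ agrees with the involution $s$ that exchanges $\alpha$ and $\alpha g'$ for each $\alpha\in\omega$. Hence
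$$c=[g,g']=g^{-1}g^s=s^gs$$
is a product of disjoint 3-cycles on the sets $\{\alpha,\alpha g,\alpha g'\}$, $\alpha\in\omega$. Thus $c$ has order $3$, cycles three fibres $\omega_0\to\omega_1\to\omega_2$, and fixes the rest of $U$.

The pointwise stabiliser of $\omega_0\cup\omega_1$ has finite index in the stabiliser of these two fibres. Infinite alternating groups have no proper finite-index subgroups, so it is transitive on the other fibres of $\Omega$. For each such fibre $\eta$, we get a conjugate $c_\eta$ of $c$ that cycles $\omega_0\to\omega_1\to\eta$ and agrees with $c$ on $\omega_0$.

Number $\omega_0$ by $[d]$. Transport the numbering to $\omega_1$ by $c$, and then to $\eta$ by $c_\eta$. This identifies $Y$ with $\Omega\times[d]$ so that each $c_\eta$ has trivial sections. Hence $N|_U$ contains $\mathrm{Alt}(\Omega)$, acting trivially outside $Y$.

It follows that the set $L$ of all sections of elements of $N$ is the group induced on any one fibre by its stabiliser. Given $\ell\in L$, choose $g\in N$ stabilising $\omega$ with $g_\omega=\ell$. Let $c\in \mathrm{Alt}(\Omega)$ be a 3-cycle on $\omega$ and two other fibres fixed pointwise by $g$. Then $c^g=c^{\ell[\omega]}$. By (1) and Lemma 1, $N|_U$ contains $P_Y$. (Neither the definition of $P_Y$ nor Lemma 1 uses a ray structure on $\Omega$.)

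An infinite alternating group is generated by its $\varepsilon$-th powers, and hence so is $P_Y$. Therefore $P_Y$, extended by the identity to all of $X_n$, lies in $N$.

The ordered fibres $((\omega,1\ell),\dots,(\omega,d\ell))$, for $\omega\in\Omega$ and $\ell\in L$, form one $N$-orbit. We call them *frames*. Renumbering each fibre by an arbitrary frame changes neither $L$ nor $P_Y$, because its effect on any one finitary permutation is conjugation by an element of $L^{(\Omega)}$.

**Step 3: choice of $q$.** An infinite $N$-orbit $O$ meets some ray $i$ in an infinite set, and then $p_i>0$. Choose $g\in G$ with $t_i(g)=p_i$. The orbit $O$ contains arbitrarily high pairs of points of this ray that are congruent modulo $p_i$. So a positive power of $g$ stabilises $O$. Every element of $\ker t_i|_G$ fixes a point of $O$, and also stabilises $O$. Thus the stabiliser of $O$ has finite index in $G$.

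Consequently there are finitely many infinite $N$-orbits, and finitely many $N$-orbits of ordered fibres. The group $G/N\cong t(G)$ permutes the latter, so some $G_q$ preserves each of them. Replace $(G,X_n)$ by $(G_q,X^{(q)})$. This does not change $N$.

Now $G$ preserves each $Y$ and its frames. Each $t_i(G)$ is $0$ or $\mathbb Z$, and each infinite $G$-orbit differs finitely from a union of rays. From here on, $\ker t_i$ means the kernel in $G$.

**Step 4: symmetric pieces.** Let $i$ be a ray with a tail in $Y$, and choose $g\in G$ with $t_i(g)=1$. Let $\omega$ be the fibre of a high point of ray $i$. This point has an infinite $g$-orbit, so the fibres $\omega g^k$ are distinct. After replacing $\omega$ by one of them, we can write $\omega=\{(i_e,m_e):e\in[d]\}$, where
$$(i_e,m_e)g^k=(i_e,\,m_e+k\,t_{i_e}(g))\quad(k\ge0),\qquad t_{i_e}(g)>0.$$
Any $f\in\ker t_i$ stabilises the finite set $\omega g^k$ for all large $k$, which forces $t_{i_e}(f)=0$. Two surjections $G\to\mathbb Z$ with nested kernels agree up to sign, so $t_{i_e}(g)=1$. The rays $i_e$ are distinct, because the fibres $\omega g^k$ are disjoint.

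The rays of $Y$ thus fall into sets of $d$. The tails of each set are covered by one sequence $(\omega g^k)_{k\ge0}$. Take these sequences as the rays of $\Omega$. Number $\omega$ by a frame, and number $\omega g^k$ by the image of that frame under $g^k$. Number the finitely many remaining fibres by arbitrary frames.

The resulting bijection $Y\to\Omega\times[d]$ is a near isometry. Elements of $G$ are eventual translations preserving frames, so $G|_Y\le L^{(\Omega)}\rtimes H(\Omega)$. We already know that $P_Y\le G$.

**Step 5: the other pieces.** The union of the finite $G$-orbits differs finitely from the union of the rays with $t_i(G)=0$, and $G$ moves only finitely many of its points. It forms a trivial piece.

What remains is a finite union of infinite $G$-orbits made up of finite $N$-orbits. Take one, and let $i$ be a ray with a tail in it. Since $G/N$ is abelian, all the $N$-orbits in it have the same stabiliser in $G$. This stabiliser has infinite index. It contains $\ker t_i$, since each element of that kernel fixes a point of the tail. So it equals $\ker t_i$.

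Let $K_1,\dots,K_r$ be the distinct stabilisers that arise, and let $Y_j$ be the union of those $N$-orbits with stabiliser $K_j$. Choose $\tau_j\in G$ generating $G/K_j\cong\mathbb Z$. Choose one $N$-orbit from each $G$-orbit in $Y_j$, number their union by some $[d]$, and transport the numbering by powers of $\tau_j$. This identifies $Y_j$ with $\mathbb Z\times[d]$, and $\tau_j|_{Y_j}$ with $\tau$.

Every ray $i$ of $Y_j$ has $\ker t_i=K_j$, so $t_i(\tau_j)=\pm1$. The identification is therefore a near isometry. Moreover, $M_j=K_j|_{Y_j}$ lies in $S_d^{(\mathbb Z)}$. The group $W_j=G|_{Y_j}=M_j\langle\tau\rangle$ is finitely generated, so $M_j$ is a lamp group.

**Step 6: separating the line pieces.** It remains to find a lamp group $P_j\le G$ that is supported on $Y_j$ and is normal of finite index in $M_j$. We treat $j=1$, and use a bar for restriction to $Y_1$.

Let $N_0\trianglelefteq G$ consist of the elements of $N$ supported on $\bigcup Y_j$. Let $P_{\rm sym}\le N$ be the product of the groups $P_Y$ over the symmetric pieces. It has finite index in the restriction of $N$ to the complement of $\bigcup Y_j$. Hence $N_0\times P_{\rm sym}$ has finite index in $N$. Also, $M_1/\overline N$ is a torsion subgroup of the finitely generated abelian group $W_1/\overline N$, so it is finite. Thus $\overline{N_0}$ has finite index in $M_1$.

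For $j\ge2$, let $V_j$ be the kernel of the action of $G$ on $Y_j$. There is an element of $K_j\setminus K_1$, and a positive power of it lies in $V_j\setminus K_1$. So $W_1/\overline{V_j}$ is finitely generated and has a locally finite subgroup of finite index. It is therefore finite.

Now suppose $A,V\trianglelefteq W_1$, where $A$ has finite index in $M_1$ and $V$ has finite index in $W_1$. Choose $k>0$ with $\tau^k\in V$. The finite-index subgroup $(A\cap V)\langle\tau^k\rangle$ is abelian modulo $[A,V]$. Hence $W_1/[A,V]$ is finitely generated and virtually abelian. Its subgroup $M_1/[A,V]$ is torsion, and so is finite.

Applying this repeatedly, we see that
$$P_1=[\dots[[N_0,V_2],V_3],\dots,V_r]$$
restricts to a finite-index subgroup of $M_1$. It is normal in $G$ and lies in $N_0\cap V_2\cap\dots\cap V_r$, so it is supported on $Y_1$. Finally, $P_1\langle\tau\rangle$ has finite index in $W_1$ and is finitely generated. So $P_1$ is a lamp group. ∎

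## 5. Conjugacy in $W$

**Proposition 5.** *Suppose $X=X_n$ is identified, by a given near isometry, with a union of pieces. Let $a,b$ be tuples in $\widehat H_n$ of the same length, and let $C$ be the centraliser of $a$ in $W$. Then one can:*

1. *decide whether $a^x=b$ for some $x\in W$;*
2. *compute generators of $t(C)$;*
3. *compute the image of $C_{\rm fin}$ in $W_{\rm fin}/P$.*

The proof occupies this section.

### 5.1. An isomorphism problem

Let $\mathcal T$ be the following list of uniform relations on $X$:

* each piece, as a unary relation;
* on a trivial piece, each ray and its successor relation;
* on a line piece, the set of all pairs $((z,e),(z+1,e'))$;
* on a symmetric piece, the set of frames $((\omega,1\ell),\dots,(\omega,d\ell))$.

An element of $H_n$ lies in $W$ if and only if it preserves $\mathcal T$ and satisfies the *lamp conditions*: on each line piece, its family of sections belongs to $M_Y$.

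Form $\mathcal A$ by adding the graphs of the $a_j$ to $\mathcal T$, and $\mathcal B$ by adding the graphs of the $b_j$. The solutions $x\in W$ of $a^x=b$ are exactly the eventual translations that are isomorphisms $\mathcal A\to\mathcal B$ and satisfy the lamp conditions.

Join two points if they occur together in a tuple of a relation of $\mathcal A$. By *components* of $\mathcal A$ we mean the components of this locally finite graph. At large heights the graph agrees with a $\sigma$-invariant graph on $[n]\times\mathbb Z$.

A component of the latter graph either has at most one point on each line, or contains two points $(j,m)$ and $(j,m+\lambda)$ with $\lambda>0$. In the second case it is $\sigma^\lambda$-invariant. Call ray $i$ *short* or *long* according as the component of $(i,0)$ is of the first or second kind. Exploring at most $n+1$ points of the component decides which.

We can therefore compute positive constants $\lambda,\kappa,m_0$ such that, for all $m\ge m_0$:

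* if $i$ is long, a path of length at most $\kappa$ joins $(i,m)$ to $(i,m+\lambda)$;
* if $i$ is short, the component of $(i,m)$ has at most one point on each ray, and $\sigma$ maps it isomorphically onto the component of $(i,m+1)$.

A component is infinite exactly when it contains a point of height at least $m_0$ on a long ray. So the union $I$ of the infinite components is computable, and it differs finitely from the union of the long rays.

Define $I'$ in the same way for $\mathcal B$. Choose $\lambda,\kappa,m_0$ and $D$ to work for both structures, including in the definition of uniformity. If the two structures have different long rays, there is no solution. Assume they have the same set $J$ of long rays.

A solution now consists of two independent isomorphisms, both eventual translations: one from $I$ to $I'$, and one from $X\setminus I$ to $X\setminus I'$. Line pieces lie in $I\cap I'$, so the lamp conditions concern only the first. Likewise $C$ is the direct product of its subgroups supported on $I$ and on $X\setminus I$. It suffices to carry out the three tasks separately on the two parts.

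### 5.2. Finite components

The short rays are partitioned into *families* $f$. All but finitely many finite components have the form $O_f\sigma^m$, $m\ge0$, where $O_f$ has one point on each ray of $f$. For each isomorphism type $S$, the components of type $S$ form a computable ray set $\Lambda_S$, whose rays are the families of type $S$. Only finitely many types occur. Define $O'_f$ and $\Lambda'_S$ similarly for $\mathcal B$.

An isomorphism that is an eventual translation can exist only if the families coincide and each ray-preserving bijection $O_f\to O_f'$ is an isomorphism. Check this. Then identify every finite component with a fixed representative of its type, compatibly with $\sigma$ along each family and with these bijections.

A required isomorphism now amounts to the following data for each $S$: an eventual translation $\Lambda_S\to\Lambda_S'$, and an automorphism of $S$ for each component, almost all trivial. Two ray sets with the same nonempty set of rays always admit an eventual translation. So the only remaining condition is $|\Lambda_S|=|\Lambda_S'|$ whenever these sets are finite. This settles task 1.

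The corresponding factor of $C$ is
$$\prod_S \mathrm{Aut}(S)^{(\Lambda_S)}\rtimes H(\Lambda_S).$$
Its translation vectors are generated by the differences $\mathbf 1_f-\mathbf 1_{f'}$ of indicator vectors of families of the same type. This settles task 2.

If $\Lambda_S$ is infinite, then $\mathrm{Alt}(\Lambda_S)$ maps trivially to the finite group $W_{\rm fin}/P$. The image of the finitary part of that factor is therefore generated by one transposition of components and one copy of $\mathrm{Aut}(S)$. The remaining factors are explicit finite groups. This settles task 3.

### 5.3. Infinite components

An isomorphism $x\colon I\to I'$ may move points arbitrarily far. We encode it by $x\sigma^\lambda x^{-1}$, whose displacement is bounded independently of $x$.

Let $F'$ be the set of points of $I'$ of height below $m_0$. The rest of $I'$ is the disjoint union of the *strands*
$$\{(i,m+k\lambda):k\ge0\},\qquad i\in J,\quad m_0\le m<m_0+\lambda.$$
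Call $(i,m)$ the *origin* of this strand. A **code** consists of:

* distinct points $u_y\in I$, one for each $y$ that lies in $F'$ or is an origin;
* an integer $T\ge m_0$ exceeding their heights;
* an injective map $\rho$ from $I\setminus\{u_y:y\in F'\}$ to itself that changes heights by at most $\kappa D$ and equals $\sigma^\lambda$ at heights at least $T$.

We require that the points $u_y$, for $y$ an origin, lie outside the image of $\rho$, and that their forward orbits cover its domain. A code determines a bijection $x\colon I\to I'$ by
$$u_yx=y\quad(y\in F'),\qquad (u_y\rho^k)x=y\sigma^{k\lambda}\quad(y\text{ an origin},\ k\ge0).$$

Every isomorphism $x$ that is an eventual translation has a code. Indeed, take $u_y=yx^{-1}$ and $\rho=x\sigma^\lambda x^{-1}$. Then $\rho=\sigma^\lambda$ outside a finite set. Also $u$ and $u\rho$ are at graph distance at most $\kappa$, because their images under $x$ are.

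A code is recorded by a fixed number of points and finite sets. To record $\rho$, use for each $j\in[n]$ and $|c|\le\kappa D$ the set of points $(i,m)$ with $m<T$ and $(i,m)\rho=(j,m+c)$. Reachability under a definable map is definable using finite sets, so being a code is definable.

The following statements about points $u,v$ are definable from the code.

* **(a)** $ux=y$, for a fixed $y\in I'$.
* **(b)** $ux$ lies in a fixed strand. Hence so is $ux\in R$, for a fixed uniform unary relation $R$, since $R\cap I'$ differs finitely from a union of strands.
* **(c)** $ux\prec vx$, where the linear order $\prec$ lists $F'$ first and then the strands one after another, each by increasing height.

**Being an isomorphism is definable.** Let $R,R'$ be corresponding relations of $\mathcal A,\mathcal B$, restricted to $I,I'$. By induction on the least height in a tuple, $Rx=R'$ if and only if both of the following hold:

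* $Rx$ and $R'$ contain the same tuples having an entry of height below $m_0+\lambda$;
* $v\in Rx\iff v\sigma^\lambda\in Rx$ for all tuples $v$ in $I'\setminus F'$.

The first condition is definable by (a), since $R'$ has only finitely many such tuples. The second says that $u\in R\iff u\rho\in R$ for all tuples $u$ in the domain of $\rho$.

When $x$ is an isomorphism, its sections on a piece $\Omega\times[d]$ or $\mathbb Z\times[d]$ are definable. To read them off, apply (b) to the sets $\Omega\times\{e\}$ or $\mathbb Z\times\{e\}$. By Lemma 2, the lamp conditions are definable too.

**Translation vectors are semilinear.** At heights at least $T$, the map $x$ commutes with $\sigma^\lambda$. So $x$ is an eventual translation with vector $(s_i)_{i\in J}$ exactly when
$$(i,T+r)x=(i,T+r+s_i)\qquad(i\in J,\ 0\le r<\lambda).$$
Let $A_{ir}$ be the finite, definable set of points strictly preceding $(i,T+r)$ in its $\rho$-orbit. The displayed equation says that $(i,T+r)x$ lies in a strand with origin $(i,m_{ir})$ on ray $i$, and that
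$$m_{ir}+\lambda|A_{ir}|=T+r+s_i.$$
There are finitely many choices of the $m_{ir}$, and $T$ is the cardinality of a definable set. Thus (L2) gives the following.

> $(*)$ For any definable property of codes, the translation vectors of the eventual translations having a code with that property form a computable semilinear set.

Apply $(*)$ to the property "$x$ is an isomorphism satisfying the lamp conditions". Testing emptiness settles task 1. When $\mathcal B=\mathcal A$, the semilinear set is the translation group of the factor of $C$ supported on $I$. The base and period vectors of its linear parts generate that group, which settles task 2.

**Cosets of $P$ are definable.** Let $\mathcal B=\mathcal A$. Suppose $x$ is an automorphism satisfying the lamp conditions, with translation vector $0$. Extend it by the identity outside $I$. It fixes every point of height at least $T$. We claim that its coset modulo $P$ is definable from the code.

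On a trivial piece this follows from (a), and on a line piece from Lemma 2. On a symmetric piece we must determine $\theta(x)$. Its first coordinate depends only on the numbers, modulo $|L|$, of fibres with each nontrivial section. These are definable by (L3).

For the sign, consider the fibres in $I$ that contain a point of height below $T$. They form a finite $x$-invariant set, outside which $\bar x$ is trivial. Order them by applying $\prec$ to their points in $\Omega\times\{1\}$. By (b) and (c), it is definable whether $x$ inverts a given pair of fibres. The sign of $\bar x$ is given by the parity of the number of inverted pairs, so it is definable by (L3). This proves the claim.

For each coset of $P$ in $W_{\rm fin}$, add the corresponding formula to the property used above, and use $(*)$ to test whether the vector $0$ occurs. This settles task 3 and proves Proposition 5. ∎

## 6. Proofs of Theorem A and Corollary B

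*Proof of Theorem A.* It suffices to decide existence, since a conjugator can then be found by enumerating words in the generators of $G$.

Compute generators of $G\cap H_n$. By Proposition 4 and Lemma 3, a parallel search through all $q$ and all finite data finds a model for some $K=(G\cap H_n)_q$ acting on $X^{(q)}$.

Write $G=\bigsqcup_\nu Kg_\nu$. We must decide, for each $\nu$, whether $a^y=g_\nu bg_\nu^{-1}$ for some $y\in K$. This is impossible unless the two tuples induce the same permutations of the original rays. If they do, compatibility shows that both consist of near isometries of $X^{(q)}$. We may therefore assume that $G$ itself has a given model.

Use Proposition 5 to decide whether $a^{x_0}=b$ for some $x_0\in W$. If not, answer no. Otherwise find $x_0$ by search. The solutions in $W$ form the coset $Cx_0$, and we must decide whether it meets $G$.

A necessary condition is $t(x_0)\in t(C)+t(G)$, which we can test. If it holds, multiply $x_0$ on the left by an element of $C$ so that $x_0$ lies in
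$$W^*=\{w\in W:t(w)\in t(G)\}=W_{\rm fin}G.$$
Put $C^*=C\cap W^*$. Then $Cx_0$ meets $G$ if and only if the coset $G$ lies in the orbit of $x_0G$ under left multiplication by $C^*$. The coset space $W^*/G$ is finite because $P\le G$. Since $P$ is also normal in $W$, it acts trivially on this space.

Using Proposition 5 and searching in $C$, find a finite set $\Sigma\subset C^*$ consisting of representatives of the image of $C_{\rm fin}$ in $W_{\rm fin}/P$, together with lifts of generators of $t(C)\cap t(G)$. Then $\langle\Sigma\rangle P=C^*P$, so $\langle\Sigma\rangle$ and $C^*$ have the same orbits on $W^*/G$. Equality of cosets is decidable by Lemma 3. We can therefore list the finite orbit of $x_0G$ and check whether it contains $G$. ∎

*Proof of Corollary B.* Part 1 holds because elements of $H_n$ are always compatible.

For part 2, suppose $\Gamma$ has a subgroup of index $r$ that embeds in $H_n$. The induced action embeds $\Gamma$ in $H_n\wr S_r\le\widehat H_{nr}$. Elements of $\Gamma$ normalise $\Gamma$, so Theorem A applies.

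For part 3, find $K$ and the $g_\nu$ as above. Then $x\in G$ if and only if $xg_\nu^{-1}\in K$ for some $\nu$. We check whether $xg_\nu^{-1}$ is an eventual translation of $X^{(q)}$, and if so apply Lemma 3.

For part 4, if some $t(G_j)=0$, then $G_j$ is finite and part 3 suffices. Otherwise, passing to finite-index subgroups and their cosets, we may assume $t(G_1)=t(G_2)$. Let $G_1\times G_2\le H_4$ act on two copies of $X_2$. All four numbers $p_i$ are equal, so the involution $a$ exchanging the copies is compatible. The element $(x_1,x_2)$ conjugates $a$ to $a^{(1,g)}$ exactly when $g=x_1^{-1}x_2$. Apply Theorem A. ∎

## 7. Proof of Theorem C

We use Minsky's theorem [13, Ch. 14], with the two counters stored as the exponents of $2$ and $3$ in one integer. It gives a deterministic program with a finite state set $Q$ and configurations $(m,s)\in\mathbb N\times Q$. Each state $s$ other than the halting state $s_*$ carries one of the following instructions, with $j\in\{2,3\}$:

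* multiply $m$ by $j$ and go to $s'$;
* if $j\mid m$, divide $m$ by $j$ and go to $s'$, and otherwise go to $s''$.

For a suitable program and initial state $s_0$, it is undecidable, given $m$, whether $(m,s_0)$ leads to $(1,s_*)$. The program is deterministic and $(1,s_*)$ has no successor. So this happens exactly when the two configurations are connected in the undirected transition graph.

**A vector space inside $H_4$.** Let $V$ be a copy of $X_4$. Cut each ray $i\le3$ into consecutive intervals of length $2|Q|$. Label the points of the $m$-th interval $[i,m,s,j]$, with $(s,j)\in Q\times\{2,3\}$ taken in a fixed order.

Identify $V\times\{0,1\}$ with $X_4$ by $((i,h),\epsilon)\mapsto(i,2h+\epsilon)$, and let permutations of $V$ act on the first factor. The transpositions of the pairs $\{v\}\times\{0,1\}$ generate an $\mathbb F_2$-vector space $E\le H_4$ with basis $V$. Write $E=E^+\oplus E^-$, where $E^+$ is spanned by rays $1,2,3$ and $E^-$ by ray $4$.

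Let $a$ cycle the first three rays, preserving heights, and fix the fourth. Its centraliser in $E$ is $A\oplus E^-$, where $A$ is spanned by the vectors
$$[1,m,s,j]+[2,m,s,j]+[3,m,s,j].$$
Let $B\le E^+$ be spanned by the following vectors, for all $m\in\mathbb N$.

1. For every state $s$: the three vectors $[3,m,s,2]$, $\ [2,m,s,3]$ and $[1,m,s,2]+[1,m,s,3]$.
2. For a multiplication state $s$: the vector $[1,m,s,j]+[j,jm,s',j]$.
3. For a division state $s$: the vector $[j,jm,s,j]+[1,m,s',j]$ and, if $j\nmid m$, also $[1,m,s,j]+[1,m,s'',j]$.

Modulo $A$ and the vectors of type 1, the space $E^+$ has a basis indexed by configurations. The basis vector for $(m,s)$ is the common image of $[1,m,s,2]$, $[1,m,s,3]$, $[2,m,s,2]$ and $[3,m,s,3]$. The vectors of types 2 and 3 become the sums of the endpoints of the edges of the transition graph. Hence
$$g_m=[1,m,s_0,2]+[1,1,s_*,2]$$
lies in $A+B$ if and only if $(m,s_0)$ leads to $(1,s_*)$. This condition is undecidable.

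**The subgroups.** For $k\ge0$ let
$$V_k=\{[i,m,s,j]:6ik\le m<6i(k+1)\}.$$
These blocks all have the same size. Cut ray $4$ into consecutive intervals $V_{-1},V_{-2},\dots$ of that size. Choose an eventual translation $\tau$ of $V$ with $V_k\tau=V_{k+1}$ for all $k\in\mathbb Z$ and
$$[i,m,s,j]\tau=[i,m+6i,s,j].$$
Each listed spanning vector of $B$ is supported in one block. Those in $V_k$ are exactly the $\tau^k$-translates of those in $V_0$. So $\tau$ and the finitely many spanning vectors in $V_0$ generate a group
$$G=(B\oplus B^-)\rtimes\langle\tau\rangle,\qquad B^-\le E^-.$$
The same construction for $A$, with blocks $\{[i,m,s,j]:m=k\}$ and the shift $m\mapsto m+1$, gives a finitely generated group
$$G'=(A\oplus A^-)\rtimes\langle\tau'\rangle,\qquad A^-\le E^-.$$
The vectors $t(\tau)$ and $t(\tau')$ are positive multiples of $(1,2,3,-6)$ and $(1,1,1,-3)$, respectively.

Suppose $a^x=a^{g_m}$ with $x\in G$. Then $xg_m^{-1}$ commutes with $a$, so $t_1(x)=t_2(x)$, which forces $t(x)=0$. Thus $x\in B\oplus B^-$ and $x+g_m\in A\oplus E^-$. Projecting to $E^+$ gives $g_m\in A+B$. Conversely, if $g_m=\alpha+\beta$ with $\alpha\in A$ and $\beta\in B$, then $a^\beta=a^{g_m}$. This proves part 1.

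Suppose $g_m=x'x$ with $x'\in G'$ and $x\in G$. Since $t(\tau)$ and $t(\tau')$ are linearly independent, $t(x)=t(x')=0$. Projecting to $E^+$ again gives $g_m\in A+B$, and the converse is immediate. This proves part 2. ∎
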